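\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wM}{\widetilde M}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bC}{\mathbf{C}}
\DeclareMathOperator{\Area}{Area}

\title[Minimal hypersurfaces on one side of a cone]{Non-cylindrical minimal hypersurfaces on one side of a minimizing cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bC_0$ be a regular, strictly stable and strictly minimizing hypercone. Edelen and Sz\'ekelyhidi proved that a complete minimal hypersurface on one side of $\bC_0\times\R^l$ is a cylinder over a Hardt--Simon leaf if its density at infinity is less than twice that of the cone. We show that, for every such cone, cylindricity fails at twice the density, even for connected embedded hypersurfaces of finite Morse index. For $l\ge1$, and for Lawson cones when $l=0$, we also realize every integer multiplicity at infinity.
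\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns complete minimal hypersurfaces of $\R^{N+1}$ which lie on one side of a cone
\begin{equation}\label{cone}
\bC=\bC_0\times\R^l\subset\R^{n+1}\times\R^l,\qquad N=n+l,\quad l\ge0 .
\end{equation}
We always assume that $\bC_0$ is a non-flat area-minimizing hypercone which is smooth away from the origin, strictly stable and strictly minimizing in the sense of \cite{HS}. In particular $n\ge7$. We write $\Theta$ for the density of $\bC$.

\medskip
The basic examples are the Lawson cones
\begin{equation}\label{lawson}
\bC_{m_1,m_2}=\{(x',x'')\in\R^{m_1}\times\R^{m_2}:\ (m_2-1)|x'|^2=(m_1-1)|x''|^2\},
\end{equation}
where either $m_1+m_2\ge9$ and $m_1,m_2\ge2$, or $m_1+m_2=8$ and $m_1,m_2\ge3$. See \cite{BDG,La,HS,Lin} and the summary in \cite{ESp}.

\medskip
Fix a component $E_0$ of $\R^{n+1}\setminus\bC_0$ and set $E=E_0\times\R^l$. Hardt and Simon \cite{HS} showed that $E_0$ contains exactly one area-minimizing boundary $\Gamma$ at distance one from the origin, and that its dilations foliate $E_0$. Thus $E$ is foliated by the dilations of
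\[
\Sigma=\Gamma\times\R^l ,
\]
which we call \emph{leaves}.

\medskip
The Liouville problem for $\bC$ asks to what extent the leaves are the only complete minimal hypersurfaces in $E$. Statements of this kind are used in the study of cylindrical singularities, see for instance \cite{Sz}. The first one for $l\ge1$ is due to Simon \cite{Si}, whose assumptions include smallness of the $\R^l$-component of the normal. That assumption was removed in the following theorem.

\begin{theorem}[\cite{ES}]\label{thES}
Let $M\subset E$ be a smooth complete embedded minimal hypersurface whose density at infinity is less than $2\Theta$. Then $M$ is a leaf.
\end{theorem}

A union of two leaves has density $2\Theta$. For Lawson cones there are connected examples of this density too: the classification of $O(m_1)\times O(m_2)$-invariant minimal hypersurfaces by Alencar, Barros, Palmas, Reyes and Santos \cite{ABPRS} contains two-ended ones which avoid the cone, and these can be multiplied by $\R^l$. All these examples are cylinders. They leave open whether the main conclusion of Theorem \ref{thES}, the invariance of $M$ along $\R^l$, holds under a mere finiteness assumption on the density. They also do not tell which densities are attained by connected hypersurfaces.

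\medskip
Our first result gives a negative answer to the first question, for every cone covered by Theorem \ref{thES}.

\begin{theorem}\label{thA}
Let $\bC$ be as in \eqref{cone}. For every small $\tau>0$ there is a smooth, connected, properly embedded minimal hypersurface $M\subset E$ such that
\begin{enumerate}
\item[(i)] $M$ lies between the leaves $\Sigma$ and $e^{3\tau}\Sigma$ and has two ends;
\item[(ii)] the tangent cone of $M$ at infinity is $\bC$ with multiplicity two, so that its density is $2\Theta$;
\item[(iii)] $M$ has finite Morse index;
\item[(iv)] $M$ is not invariant under any nonzero translation.
\end{enumerate}
\end{theorem}

The next two results deal with higher multiplicity.

\begin{theorem}\label{thB}
Let $\bC_0$ be one of the Lawson cones \eqref{lawson}, and let $l\ge0$, $k\ge2$ and $q\ge1$ be integers. There is a smooth, connected, properly embedded minimal hypersurface $M\subset E$ with $k$ ends and finite Morse index, whose tangent cone at infinity is $\bC$ with multiplicity $k$, and with first Betti number
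\[
b_1(M)=k\,b_1(\Gamma)+(k-1)(q-1).
\]
It is invariant neither under $O(m_1)\times O(m_2)$ nor under any nonzero translation.
\end{theorem}

\begin{theorem}\label{thC}
Let $\bC$ be as in \eqref{cone} with $l\ge1$, and let $k\ge2$. There is a smooth, connected, properly embedded minimal hypersurface $M\subset E$ whose tangent cone at infinity is $\bC$ with multiplicity $k$, and with $b_1(M)=\infty$. It is periodic along $\R^l$, but it is not invariant under any one-parameter group of translations.
\end{theorem}

We comment on these statements. A stationary integral cone on one side of $\bC$ is an integer multiple of $\bC$, see \cite[Section 2]{ES}. Hence, if $l\ge1$ or if $\bC_0$ is a Lawson cone, the finite densities of connected properly embedded minimal hypersurfaces in $E$ are exactly $\Theta,2\Theta,3\Theta,\dots$. When $l=0$ and $\bC_0$ is not a Lawson cone we only obtain multiplicity two.

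\medskip
Simon and Solomon \cite{SS} and Mazet \cite{Ma} proved that a minimal hypersurface asymptotic to a Lawson cone with multiplicity one is $O(m_1)\times O(m_2)$-invariant up to translation. Theorem \ref{thB} shows that this fails for every other multiplicity, and that infinitely many topological types occur already at multiplicity two. All our examples contain almost catenoidal pieces, so they are unstable.

\medskip
The hypersurfaces are obtained by joining nearby leaves with small catenoidal necks. Let $\nu_\Sigma$ be the unit normal of $\Sigma$ for which the Jacobi field $\varphi(X)=X\cdot\nu_\Sigma(X)$ is positive. Near a point $p$, the leaves $e^{\tau}\Sigma$ and $e^{2\tau}\Sigma$ are at distance about $\tau\varphi(p)$. A catenoid of dimension $N\ge3$ has finite height, so this distance fixes the size of a neck at $p$. Inserting the neck increases the area by about
\[
\mathrm{const}\cdot\big(\tau\varphi(p)\big)^N .
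\]
We find the position of the neck by maximizing the exact version of this quantity. No symmetry or nondegeneracy of $\varphi$ is needed. Strict stability and strict minimality ensure that the perturbation caused by the neck decays faster than $\varphi$. This keeps the sheets apart from each other and from the cone.

\medskip
Catenoidal necks between hyperplanes in higher dimensions were used in \cite{FP,KP,Co,AM}, and the doubling of minimal surfaces goes back to Kapouleas and Yang \cite{KY}. The principle that a neck sits at a critical point of the distance between the sheets appears in the constant mean curvature doublings of Pacard and Sun \cite{PS}. The blow-up argument for the linear estimate and the variational reduction are standard in such constructions. The point specific to our setting is that the curvature of $\Sigma$ does not decay along $\R^l$. We handle it with the supersolution of Lemma \ref{barrier}, which is built on a function from \cite{Sz}.

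\medskip
Section \ref{s2} collects the properties of the leaves and of the catenoid. The approximate solution is defined in Section \ref{s3}, and its Jacobi operator is inverted in Section \ref{s4}. Section \ref{s5} contains the Lyapunov--Schmidt reduction. In Section \ref{s6} we estimate the density and the Morse index, which completes the proofs of Theorems \ref{thA} and \ref{thB}. Theorem \ref{thC} is proved in Section \ref{s7}.

\section{The leaves and the catenoid}\label{s2}

Points of $\R^{N+1}$ are written $X=(x,y)\in\R^{n+1}\times\R^l$. We put $r=|x|$ and $R=|X|$, so that $1\le r\le R$ on $\Sigma$. We identify $\Gamma$ with $\Gamma\times\{0\}$. The Jacobi operator of a hypersurface is $J=\Delta+|A|^2$. We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants.

\subsection{The Hardt--Simon foliation}

We use the following facts from \cite[Theorems 2.1 and 3.2]{HS}, in the form recalled in \cite[Section 2.1]{ES}. The hypersurface $\Gamma$ is smooth, connected and properly embedded. Every ray of $E_0$ meets it once and transversally. Outside a compact set, $\Gamma$ is the normal graph over $\bC_0$ of a function
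\[
U=c\,r^\gamma\psi_1+U',\qquad |\nabla^iU'|\le C_i\,r^{\gamma-\alpha_0-i}\quad(i\ge0).
\]
Here $c,\alpha_0>0$, $\psi_1$ is a positive function on the link of $\bC_0$, which is connected, and $-\frac{n-2}2<\gamma<0$. We set
\[
\beta=n-2+2\gamma>0 .
\]

The function $\varphi=X\cdot\nu_\Sigma>0$ depends only on $x$ and satisfies $J_\Sigma\varphi=0$. On the end of $\Gamma$ it equals $(U-r\partial_rU)(1+O(r^{\gamma-1}))$, and this relation can be differentiated. Therefore
\begin{equation}\label{phi}
\varphi\asymp r^\gamma,\qquad|\nabla^i\varphi|\le C_ir^{\gamma-i},\qquad x^T\cdot\nabla\log\varphi\to\gamma\quad\text{as }r\to\infty,
\end{equation}
where $T$ denotes the tangential part. Also $|\nabla^iA_\Sigma|\le C_ir^{-1-i}$.

\medskip
Define the smooth function $t:E\to\R$ by $X\in e^{t(X)}\Sigma$. Since $X\cdot\nabla t=1$, we have
\begin{equation}\label{gradt}
|\nabla t|\le C\,r^{-\gamma}\qquad\text{on }\{|t|\le1\}.
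\end{equation}
The level sets of $t$ are minimal, so the unit vector field $\xi=\nabla t/|\nabla t|$ is divergence free.

\subsection{A supersolution for the Jacobi operator}

Fix $b$ and $\eta$ with
\begin{equation}\label{beta}
\frac{\beta+l}2<b<\beta+l,\qquad 0<\eta<\min\{b,1\}.
\end{equation}
On $\Sigma$ we use the operator
\[
\cL v=\varphi^{-1}J_\Sigma(\varphi v)=\Delta v+2\nabla\log\varphi\cdot\nabla v ,
\]
which satisfies the maximum principle.

\begin{lemma}\label{barrier}
There are a smooth function $\psi\asymp\varphi R^{-b}$ on $\Sigma$ and constants $c,R_0>0$ such that $|\nabla^i\psi|\le Cr^{-i}\psi$ for $i=1,2$ and
\begin{equation}\label{super}
J_\Sigma\psi\le-c\,r^{-2}(r/R)^\eta\,\psi\qquad\text{for }R\ge R_0 .
\end{equation}
\end{lemma}

\begin{proof}
By \cite[Proposition 2.8]{Sz}, see also \cite[Section 3]{ES}, for every $s>\gamma$ there is a function $F_s$ on $\Gamma$ with $|\nabla^iF_s|\le C_ir^{s-i}$ and $J_\Gamma F_s\ge c\,r^{s-2}$. Put $F=F_{\gamma+\eta}/\varphi$. Then
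\[
|\nabla^iF|\le C_ir^{\eta-i},\qquad\cL F\ge c\,r^{\eta-2}.
\]
Since $\Delta R^2=2N$, for $s>0$ we have
\[
\cL R^{-s}=-sR^{-s-2}\Big(N+2x^T\cdot\nabla\log\varphi-(s+2)|\nabla R|^2\Big).
\]
Thus $|\cL R^{-s}|\le C_sR^{-s-2}$. Moreover $|\nabla R|\le1$ and $N+2\gamma-2=\beta+l>b$. By \eqref{phi} there are $r_0,c_1>0$ such that $\cL R^{-b}\le-c_1R^{-b-2}$ where $r\ge r_0$.

Let $v=R^{-b}-\sigma FR^{-b-\eta}$. For small $\sigma>0$ we have $v\asymp R^{-b}$. As $F$ depends only on $x$, we have $|\nabla F\cdot\nabla R|\le Cr^\eta/R$. Hence
\[
\cL v\le\cL R^{-b}+C\sigma R^{-b-2}-c\,\sigma\,r^{\eta-2}R^{-b-\eta}.
\]
Fix $\sigma$ with $C\sigma\le c_1$. Where $r\ge r_0$, the sum of the first two terms is nonpositive. Where $r\le r_0$ it is $O(R^{-b-2})$, and since $\eta<2$ it is absorbed by half of the last term for large $R$. The function $\psi=\varphi v$ has the required properties.
\end{proof}

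\subsection{Jacobi fields of the catenoid}

For $s\ge1$ let
\[
f_0(s)=\int_s^\infty\frac{d\sigma}{\sqrt{\sigma^{2N-2}-1}},\qquad h=f_0(1).
\]
Then $|f_0^{(i)}(s)|\le C_is^{2-N-i}$ for $s\ge2$. The unit catenoid is
\[
\cK=\big\{(\zeta,z)\in\R^N\times\R:\ |\zeta|\ge1,\ z=\pm(h-f_0(|\zeta|))\big\}.
\]
We write $(\nu_1,\dots,\nu_N,\nu_z)$ for its unit normal. Up to a common sign, $\nu_i=|\zeta|^{-N}\zeta_i$. From now on
\begin{equation}\label{defa}
a=N-3,\qquad\text{so that}\qquad\frac{N-2}2<a<N-2 .
\end{equation}
The following fact is known, see \cite{FP}. We include the short proof.

\begin{lemma}\label{kernel}
If $J_\cK w=0$ and $|w|\le C|\zeta|^{-a}$, then $w$ is a linear combination of $\nu_1,\dots,\nu_N$.
\end{lemma}

\begin{proof}
By elliptic estimates $|\nabla w|\le C|\zeta|^{-a-1}$. We expand $w$ in spherical harmonics.

The rotationally symmetric Jacobi fields are spanned by $\nu_z$ and $(\zeta,z)\cdot\nu$. The first has opposite nonzero limits at the two ends, and the second has equal nonzero limits. So no nontrivial combination decays at both ends.

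Let $w_\lambda$ be the coefficient of a spherical harmonic with eigenvalue $\lambda\ge N-1$. The positive function $g=|\zeta|^{1-N}$ solves the radial equation for $\lambda=N-1$. Integrating by parts,
\[
\int_\cK g^2\,|\nabla(w_\lambda/g)|^2+(\lambda-N+1)\int_\cK\frac{w_\lambda^2}{|\zeta|^2}=0,
\]
because the boundary terms are $O(|\zeta|^{N-2-2a})$. Hence $w_\lambda=0$ if $\lambda>N-1$, and $w_\lambda$ is a multiple of $g$ if $\lambda=N-1$.
\end{proof}

We shall also need the excess area of $\cK$. From
\[
\frac d{ds}\Big(s\sqrt{s^{2N-2}-1}\Big)=\frac{Ns^{2N-2}-1}{\sqrt{s^{2N-2}-1}}
\]
we find
\begin{equation}\label{kappa}
\kappa:=\lim_{s\to\infty}\Big(\Area(\cK\cap\{|\zeta|\le s\})-2|B^N_s|\Big)=\frac{2h}N\,|S^{N-1}|>0 .
\end{equation}

\section{The approximate solution}\label{s3}

Fix $k\ge2$ and nonempty finite sets $P_1,\dots,P_{k-1}\subset\Gamma$ with $P_j\cap P_{j+1}=\emptyset$. We shall join $e^{j\tau}\Sigma$ to $e^{(j+1)\tau}\Sigma$ by one neck near each point of $P_j$. Constants are independent of the small parameter $\tau$. They are also uniform in the sets $P_j$, as long as these stay in a compact set and distinct points of $P_j\cup P_{j+1}$ stay a fixed distance apart.

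\subsection{Coordinates adapted to the foliation}

Let $p\in P_j$. Identify $T_p\Sigma$ with $\R^N$ by an orthonormal frame, and let $\exp_p$ be the exponential map of $\Sigma$. Set
\begin{equation}\label{chart}
\Psi_{j,p}(\zeta,z)=e^{(j+\frac12)\tau+z/\varphi(p)}\,\exp_p\Big(\zeta-\frac z{\varphi(p)}\,p^T\Big).
\end{equation}
Fix $d>0$ so small that these maps are embeddings on $\{|\zeta|,|z|\le4d\}$, with disjoint images for distinct points of $P_j\cup P_{j+1}$.

The differential of $\Psi_{j,p}$ at the origin is $e^{(j+\frac12)\tau}$ times an isometry, which sends $\partial_z$ to $(p-p^T)/\varphi(p)=\nu_\Sigma(p)$. So the Euclidean metric pulls back to a metric $g$ with
\begin{equation}\label{metric}
|g-\delta|\le C(\tau+|\zeta|+|z|),\qquad|D^ig|\le C_i .
\end{equation}
In these coordinates $t=(j+\frac12)\tau+z/\varphi(p)$, so every slice $\{z=\mathrm{const}\}$ is minimal for $g$. The leaves $e^{j\tau}\Sigma$ and $e^{(j+1)\tau}\Sigma$ are the slices $z=\mp\eps h$, where
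\begin{equation}\label{eps}
\eps=\eps_p=\frac{\tau\varphi(p)}{2h}.
\end{equation}

\subsection{Insertion of the necks}

Let $0\le\chi\le1$ be a smooth cutoff function with $\chi(s)=1$ for $s\le d$ and $\chi(s)=0$ for $s\ge3d/2$. Put
\[
u(\zeta)=\eps h-\eps\,\chi(|\zeta|)\,f_0(|\zeta|/\eps),\qquad\eps\le|\zeta|\le2d .
\]
The \emph{neck} $\cN_{j,p}$ is the image under $\Psi_{j,p}$ of the union of the graphs $z=\pm u(\zeta)$. For $|\zeta|\le d$ it is the image of $\eps\cK$.

From $\bigcup_{j=1}^ke^{j\tau}\Sigma$ we remove the discs $\Psi_{j,p}(\{|\zeta|<2d,\ z=\pm\eps h\})$, for all $j$ and all $p\in P_j$. We call what remains $\cS$, and its $k$ components the \emph{sheets}. The approximate solution is
\[
\wM=\cS\cup\cN,\qquad\cN=\bigcup_{j,\,p\in P_j}\cN_{j,p}.
\]
It is smooth and connected, and it does not depend on the choice of frames. Since $\cN_{j,p}\subset\{j\tau\le t\le(j+1)\tau\}$, it is properly embedded in $E$. We fix a unit normal $\nu$ of $\wM$ and denote by $H$ its mean curvature.

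\subsection{Function spaces}

We identify each sheet with a subset of $\Sigma$ by dilation. This transfers $r$, $R$, $\varphi$ and $\psi$ to $\cS$, and multiplies the Jacobi operator by a constant close to $1$. Define
\[
\begin{array}{llll}
\rho=|\zeta|, & \omega=\tau^{1+a}|\zeta|^{-a}, & \omega_*=\rho^{-2}\omega & \text{on }\cN,\\[3pt]
\rho=r, & \omega=\tau^{1+a}\varphi R^{-b},\quad & \omega_*=\rho^{-2}(r/R)^\eta\,\omega\quad & \text{on }\cS.
\end{array}
\]
The two definitions are comparable where $\cN$ meets $\cS$.

For a small fixed $c_0$, let $B_X$ be the intrinsic ball of $\wM$ with center $X$ and radius $c_0\rho(X)$. After rescaling by $\rho(X)^{-1}$, it is a graph of small slope with uniform bounds on all derivatives. The three weights vary on $B_X$ by bounded factors. Fix $\alpha\in(0,1)$ and set
\[
\|w\|=\sup_X\frac{\|w\|_{C^{2,\alpha}(B_X)}}{\omega(X)},\qquad\|f\|_*=\sup_X\frac{\|f\|_{C^{0,\alpha}(B_X)}}{\omega_*(X)},
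\]
where the H\"older norms are computed in the rescaled metric.

We record that
\begin{equation}\label{weights}
\omega\le C\rho,\qquad\omega\le C\tau r^\gamma,\qquad\rho^{-3}\omega^2\le C\omega_*,\qquad\int_{\wM}\rho^{-2}\omega^2\le C\tau^N .
\end{equation}
On $\cS$, the third inequality follows from $\omega/r\le CR^{-b}\le C(r/R)^\eta$. For the last one, a neck contributes at most $C\tau^{2N-4}\int_\eps^{2d}s^{3-N}ds\le C\tau^N$. The part of $\cS$ where $T\le R\le2T$ contributes at most $C\tau^{2N-4}T^{\beta+l-2b}$, and by \eqref{beta} this is summable over dyadic $T$.

\subsection{Mean curvature and area}

\begin{lemma}\label{error}
The mean curvature $H$ is supported in $\cN$, and $\|H\|_*\le C\tau$.
\end{lemma}

\begin{proof}
On $\cN$ we have $\tau\omega_*=(\tau/|\zeta|)^{N-1}$. So it suffices to show that
\begin{equation}\label{Hest}
|H|+|\zeta||\nabla H|\le C(\tau/|\zeta|)^{N-1}.
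\end{equation}
For $|\zeta|\le2\eps$, rescale by $\eps^{-1}$. The neck becomes a piece of $\cK$, and by \eqref{metric} the metric becomes $\delta+O(\tau)$ with all derivatives. This gives \eqref{Hest} there.

For $|\zeta|\ge2\eps$ we have $|u|\le C\tau$ and $|\zeta|^{i-1}|D^iu|\le C(\tau/|\zeta|)^{N-1}$ for $i=1,2,3$. The mean curvature of the graph of $u$ in the metric $g$ has the form
\[
\mathfrak a^{im}(\zeta,u,Du)\,D_{im}u+\mathfrak b(\zeta,u,Du),
\]
with uniformly smooth coefficients. Since the slices are minimal, $\mathfrak b(\zeta,z,0)=0$. By \eqref{metric}, $\mathfrak a^{im}$ differs from the Euclidean coefficient by $O(|\zeta|)$. The Euclidean mean curvature vanishes for $|\zeta|\le d$ and is $O(\tau^{N-1})$ in $C^1$ for $|\zeta|\ge d$. Therefore
\[
|H|\le C\big(|\zeta||D^2u|+|Du|+\tau^{N-1}\big)\le C(\tau/|\zeta|)^{N-1}.
\]
One differentiation gives the bound for $\nabla H$. The graph of $-u$ is treated in the same way.
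\end{proof}

\begin{lemma}\label{area}
Let $W_0(j,p)$ be the area of $\cN_{j,p}$ minus the area of the two discs which it replaces. Then
\[
W_0(j,p)=\kappa\,\eps_p^N+O(\tau^{N+1}).
\]
\end{lemma}

\begin{proof}
Let $\cN^+$ be the graph of $u$, with upward normal $\nu^+$. Let $D^+$ be the upper removed disc, and let $D=\{z=0,\ |\zeta|\le\eps\}$. The sets $\cN^+\cup D$ and $D^+$ are graphs over $\{|\zeta|\le2d\}$ with the same boundary. Both $D$ and $D^+$ lie in leaves. Since $\operatorname{div}\xi=0$,
\[
\Area(\cN^+)-\Area(D^+)=\int_{\cN^+}(1-\xi\cdot\nu^+)-\Area(D).
\]
Here $1-\xi\cdot\nu^+=\sin^2\theta/(1+\cos\theta)$, where $\theta$ is the angle between the covectors $dz$ and $dz-du$.

By \eqref{metric}, passing from $g$ to the Euclidean metric changes this integrand and the area elements by factors $1+O(|\zeta|+\tau)$. The integrand is $O((\tau/|\zeta|)^{2N-2})$, so the resulting error is $O(\tau^{N+1})$. Replacing $\cN^+$ by the whole upper half of $\eps\cK$ costs $O(\tau^{2N-2})$. For this half catenoid in the Euclidean metric, the right-hand side equals $\kappa\eps^N/2$ by \eqref{kappa}. The lower half gives the same contribution.
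\end{proof}

\section{The linearized operator}\label{s4}

Choose a rotationally symmetric function $\chi_0\ge0$ on $\cK$, supported in $\{|\zeta|<2\}$, such that $Z_i^0=\chi_0\nu_i$ satisfies
\begin{equation}\label{normZ}
\int_\cK Z^0_i\,\nu_m=\delta_{im}.
\end{equation}
We index the necks by $\iota=(j,p)$. The part $|\zeta|\le2\eps$ of $\cN_\iota$ is parametrized by $\Psi_\iota(\eps\,\cdot)$, and we orient $\cK$ in accordance with $\nu$. Define the function $Z_{\iota,i}$, supported in this part, by requiring
\begin{equation}\label{defZ}
\int_{\wM}w\,Z_{\iota,i}=\eps^{N-1}\int_\cK w\big(\Psi_\iota(\eps\,\cdot)\big)\,Z_i^0\qquad\text{for all }w .
\end{equation}
Then $Z_{\iota,i}=\eps^{-1}Z_i^0\,(1+O(\tau))$ and $\|Z_{\iota,i}\|_*\le C$. For a family $c=(c_{\iota,i})$ of real numbers we write $c\cdot Z=\sum c_{\iota,i}Z_{\iota,i}$. In this section $J$ is the Jacobi operator of $\wM$.

\begin{proposition}\label{linear}
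Let $\tau$ be small and $\|f\|_*<\infty$. There is a unique pair $(w,c)$ with $\|w\|<\infty$ such that
\begin{equation}\label{lin}
Jw=f+c\cdot Z,\qquad\int_{\wM}w\,Z_{\iota,i}=0\quad\text{for all }\iota,i .
\end{equation}
Moreover $\|w\|+|c|\le C\|f\|_*$.
\end{proposition}

\begin{proof}
\emph{Step 1: the ends.} Increase $R_0$ so that all removed discs lie in $\{R<R_0\}$. Let $(w,c)$ solve \eqref{lin} with $\|w\|<\infty$. On the part $R\ge R_0$ of a sheet consider
\[
\frac{\pm w-\Lambda\tau^{1+a}\psi}{\varphi},\qquad\Lambda=C\Big(\sup_{R=R_0}\frac{|w|}\omega+\|f\|_*\Big).
\]
If $C$ is large, then by \eqref{super} these functions are subsolutions of $\cL$, and they are nonpositive on $\{R=R_0\}$. They tend to zero at infinity. The maximum principle gives
\begin{equation}\label{ends}
\sup_{R\ge R_0}\frac{|w|}\omega\le C\Big(\sup_{R=R_0}\frac{|w|}\omega+\|f\|_*\Big).
\end{equation}

\emph{Step 2: the a priori estimate.} Since $\omega_*\le\rho^{-2}\omega$, Schauder estimates on the balls $B_X$ give
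\[
\|w\|\le C\Big(\sup\frac{|w|}\omega+|c|+\|f\|_*\Big).
\]
So, if the estimate fails, there is a sequence $\tau\to0$ and there are solutions with
\[
\sup\frac{|w|}\omega+|c|=1,\qquad\|f\|_*\to0 .
\]
We pass to subsequences freely. In particular, the sets $P_j$ and the numbers $c_{\iota,i}$ converge.

On a given neck, the functions $\eps^{-1}w(\Psi_\iota(\eps\,\cdot))$ converge in $C^2_{loc}(\cK)$ to a function $w_\infty$ with
\[
J_\cK w_\infty=\sum_ic^\infty_iZ_i^0,\qquad\int_\cK w_\infty Z_i^0=0,\qquad|w_\infty|+|\zeta||\nabla w_\infty|\le C|\zeta|^{-a}.
\]
Multiply the equation by $\nu_m=O(|\zeta|^{1-N})$ and integrate by parts. The boundary terms vanish in the limit, so $c_m^\infty=0$ by \eqref{normZ}. Lemma \ref{kernel} and the orthogonality conditions then give $w_\infty=0$.

Hence $c\to0$ and $\sup|w|/\omega\to1$. By \eqref{ends} there are points $X_\tau$, in $\cN$ or in $\cS\cap\{R\le R_0\}$, at which $|w|/\omega$ is bounded away from zero. As $w_\infty=0$ on every neck, $s:=\rho(X_\tau)$ satisfies $s/\tau\to\infty$. Two cases remain.

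Suppose that $s\to0$. Then $X_\tau$ lies on one half of a neck. Rescale this half by $s^{-1}$ and divide $w$ by $\tau^{1+a}s^{-a}$. In the limit we get a nonzero harmonic function on $\R^N\setminus\{0\}$ bounded by $|\zeta|^{-a}$. This is impossible, since $0<a<N-2$.

Suppose that $s$ stays away from zero. Consider the sheet near $X_\tau$, together with the halves of the necks attached to it. On this set, $\tau^{-1-a}w$ converges to a nonzero Jacobi field $\bar w$ on $\Sigma$ minus a finite set. Near this finite set $|\bar w|\le C\operatorname{dist}^{-a}$, so the singularities are removable because $a<N-2$. Thus $\cL(\bar w/\varphi)=0$ on $\Sigma$, and $\bar w/\varphi=O(R^{-b})$. The maximum principle gives $\bar w=0$, a contradiction.

This proves the estimate, and with it uniqueness.

\medskip
\emph{Step 3: existence.} Here $\tau$ is fixed and constants may depend on it. Let $\tilde\psi$ be a smooth positive function on $\wM$ which equals $\psi$ outside a compact set. By \eqref{super} there is a smooth compactly supported $V\ge0$ such that $(J-V)\tilde\psi\le-\omega_*/C$ on $\wM$.

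Given $g$ with $\|g\|_*<\infty$, solve $(J-V)w=g$ with zero boundary values on an exhaustion of $\wM$ by compact domains. The solutions are bounded by $C\|g\|_*\tilde\psi$, and they form a monotone sequence when $g$ has a sign. Splitting $g$ into its positive and negative parts, we obtain in the limit a linear right inverse $T$ of $J-V$ with $\|Tg\|\le C\|g\|_*$.

The map
\[
(g,c)\longmapsto\Big(g+VTg-c\cdot Z,\ \Big(\int_{\wM}Z_{\iota,i}\,Tg\Big)_{\iota,i}\Big)
\]
is a compact perturbation of the identity. Its first component is $J(Tg)-c\cdot Z$. By Step 2, an element of its kernel has $Tg=0$ and $c=0$, and so $g=0$. Hence the map is onto, and we take $w=Tg$ for a preimage of $(f,0)$.
\end{proof}

\section{The Lyapunov--Schmidt reduction}\label{s5}

\subsection{The auxiliary equation}

If $\|w\|$ is small, then $X\mapsto X+w(X)\nu(X)$ is an immersion of $\wM$, by the first inequality in \eqref{weights}. Let $\nu_w$ be its normal, $H_w$ its mean curvature and $\mu_w$ its Jacobian. We work with
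\[
\cH(w)=H_w\,(\nu\cdot\nu_w)\,\mu_w ,
\]
which is minus the $L^2$ gradient of the area with respect to $w$. Its linearization at $w=0$ is $J-H^2$. Write
\[
\cH(w)=H+Jw+Q(w).
\]
On each ball $B_X$, the quantity $\rho\,\cH(w)$ is a uniformly smooth function of the point and of $(w/\rho,\nabla w,\rho\nabla^2w)$. Also, $\rho^2H^2=O(\tau^2)$ by \eqref{Hest}, and $H$ is supported in $\cN$. With the third inequality in \eqref{weights}, this gives $Q(0)=0$ and
\begin{equation}\label{Q}
\|Q(w)-Q(w')\|_*\le C\big(\tau^2+\|w\|+\|w'\|\big)\|w-w'\| .
\end{equation}

\begin{proposition}\label{aux}
There is $\delta>0$ such that, for all small $\tau$, the problem
\begin{equation}\label{nonlin}
\cH(w)=c\cdot Z,\qquad\int_{\wM}w\,Z_{\iota,i}=0\quad\text{for all }\iota,i
\end{equation}
has a unique solution $(w,c)$ with $\|w\|\le\delta$. It satisfies $\|w\|+|c|\le C\tau$. The normal graph $M$ of $w$ is a smooth, connected, properly embedded hypersurface contained in $\{0<t<(k+1)\tau\}\subset E$.
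\end{proposition}

\begin{proof}
Apply Proposition \ref{linear} with $f=-H-Q(w)$. By Lemma \ref{error} and \eqref{Q}, this defines a contraction of the ball $\|w\|\le\delta$ if $\delta$ and $\tau$ are small. Its fixed point satisfies the stated bound, and it is smooth by elliptic regularity.

By \eqref{weights} we have $|w|\le C\tau^2r^\gamma$. So the immersion is proper. By \eqref{gradt}, the segment from $X$ to $X+w\nu$ stays in $E$, and $t$ varies along it by at most $C\tau^2$. As $\tau\le t\le k\tau$ on $\wM$, the graph lies in $\{0<t<(k+1)\tau\}$.

Suppose that $X,X'\in\wM$ have the same image. Then
\[
|X-X'|\le C\tau^2,\qquad|t(X)-t(X')|\le C\tau^2 .
\]
Hence, for some $j$, both points lie in one of the sets
\[
\wM\cap\{|t-j\tau|<\tau/3\},\qquad\wM\cap\{|t-(j+\tfrac12)\tau|<\tau/3\},
\]
at a distance at least $\tau/C$ from its boundary. The first set is a single graph of bounded slope over a part of $e^{j\tau}\Sigma$. The second consists of well separated pieces of necks, each of which is close to a compact piece of $\cK$ after rescaling. Since $|X-X'|\le C\tau\rho(X)$, in both cases $X'\in B_X$. On the rescaled ball $B_X$ the immersion is $O(\tau)$-close in $C^1$ to the inclusion, so it is injective. Thus $X=X'$.
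\end{proof}

The hypersurface $M$ is minimal if $c=0$. This is the \emph{bifurcation equation}.

\medskip
Through the frame used in \eqref{chart}, we regard $c_\iota=(c_{\iota,1},\dots,c_{\iota,N})$, for $\iota=(j,p)$, as a vector of $T_p\Sigma$. Let $S$ be an orthogonal transformation which preserves $\Sigma$ and each of the sets $P_j$. Then $S$ preserves $t$, $\wM$, $\nu$ and the norms, and the functions $Z_{\iota,i}$ transform like the components of a vector. By uniqueness in Proposition \ref{aux},
\begin{equation}\label{equiv}
c_{(j,Sp)}=S\,c_{(j,p)} .
\end{equation}

\subsection{The bifurcation equation for Lawson cones}\label{sLawson}

Let $\bC_0=\bC_{m_1,m_2}$. Exchanging the factors if necessary, we may assume that $E_0$ meets $\R^{m_1}\times\{0\}$. By its uniqueness, $\Gamma$ is $O(m_1)\times O(m_2)$-invariant. It therefore meets $\R^{m_1}\times\{0\}$ in a round sphere, of some radius $r_*$. Given $k$ and $q$, take
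\[
P_j=\Big\{r_*(\cos\theta,\sin\theta,0,\dots,0):\ \theta=\frac{(2i+j)\pi}q,\ i\in\Z\Big\},\qquad1\le j\le k-1 .
\]
Each $P_j$ has $q$ points, and $P_j\cap P_{j+1}=\emptyset$.

For $p$ in one of these sets, let $S_pX=2r_*^{-2}(X\cdot p)\,p-X$. This map belongs to $O(m_1)\times O(m_2)\times O(l)$, fixes $p$, and preserves every $P_j$. It fixes $\nu_\Sigma(p)$, because $p\cdot\nu_\Sigma(p)>0$. Hence $T_p\Sigma=p^\perp$, and $S_p$ acts on this space as $-\mathrm{Id}$. By \eqref{equiv} we have $c=0$, so $M$ is minimal.

\subsection{The bifurcation equation for a general cone}\label{sGeneral}

Now let $\bC_0$ be arbitrary, $k=2$ and $P_1=\{p\}$. We let $p$ vary in
\[
K=\{p\in\Gamma:\ \varphi(p)\ge\tfrac12\max\varphi\},
\]
which is compact by \eqref{phi}. Write $\wM_p$, $w_p$ and $c_p$ for the corresponding objects. Applying \eqref{equiv} to the reflection $y\mapsto-y$, we find that $c_p\in T_p\Gamma$.

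Define the renormalized area
\[
\mathcal A(p,w)=W_0(1,p)+\int_{\wM_p}(\mu_w-1),\qquad W(p)=\mathcal A(p,w_p).
\]
We have $|\mu_w-1+Hw|\le C(|\nabla w|^2+|A|^2w^2)$. So, by \eqref{weights} and Lemma \ref{error}, the integral converges absolutely, and for $w=w_p$ it is $O(\tau^{N+2})$. Lemma \ref{area} and \eqref{eps} give
\begin{equation}\label{W}
W(p)=\kappa\Big(\frac{\tau\varphi(p)}{2h}\Big)^N+O(\tau^{N+1})\qquad\text{uniformly on }K .
\end{equation}

\begin{lemma}\label{critical}
For small $\tau$, the function $W$ is of class $C^1$. If $p$ is an interior critical point of $W$, then $c_p=0$.
\end{lemma}

\begin{proof}
Fix $\tau$ and $p_0\in K$, and choose the frames smoothly for $p$ near $p_0$. Choose a smooth family of diffeomorphisms $X_p:\wM_{p_0}\to\wM_p$ with the following properties. We have $X_{p_0}=\mathrm{Id}$, each $X_p$ is the identity outside a fixed compact set, and
\begin{equation}\label{param}
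X_p\circ\Psi_{1,p_0}(\eps_{p_0}\,\cdot)=\Psi_{1,p}(\eps_p\,\cdot)\qquad\text{on }\cK\cap\{|\zeta|\le2\}.
\end{equation}
We use $X_p$ to regard all functions as defined on $\wM_{p_0}$. By \eqref{defZ} and \eqref{param}, the orthogonality conditions in \eqref{nonlin} are then independent of $p$.

Consider the Banach space of functions with $\|w\|+\|Jw\|_*<\infty$. The equation \eqref{nonlin} depends on $p$ only in a compact set, so it is given by a $C^1$ map of $(p,w,c)$ on this space. By Proposition \ref{linear} and \eqref{Q}, its differential in $(w,c)$ at the solution is invertible. The implicit function theorem and the uniqueness in Proposition \ref{aux} show that $p\mapsto w_p$ is $C^1$. By the last inequality in \eqref{weights}, $W$ is $C^1$ as well.

Denote by a dot the derivative at $p_0$ in a direction $v\in T_{p_0}\Gamma$, and drop the subscript $p_0$. The contribution of $\dot w$ to $\dot W$ is
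\[
-\int\cH(w)\,\dot w=-\int(c\cdot Z)\,\dot w=0 .
\]
The integration by parts at infinity is justified by the last inequality in \eqref{weights}. The second equality holds because $\dot w$ satisfies the orthogonality conditions.

For fixed $w$, a change of $p$ is a compactly supported variation of the immersion, with velocity $\dot X+w\dot\nu$. It changes $\mathcal A$ exactly as it changes the area. The first variation formula and \eqref{nonlin} give
\[
\dot W=-\int(c\cdot Z)\,\frac{(\dot X+w\dot\nu)\cdot\nu_w}{\nu\cdot\nu_w}.
\]
On the support of $Z$, \eqref{chart} and \eqref{param} show that $\dot X=v+O(\tau|v|)$ and $\dot\nu=O(|v|)$. There we also have $w=O(\tau^2)$, $\nu_w=\nu+O(\tau)$ and $v\cdot\nu=\sum_mv_m\nu_m+O(\tau|v|)$. From \eqref{normZ} and \eqref{defZ} we conclude that
\begin{equation}\label{Wdot}
\dot W=-\eps^{N-1}\big(c\cdot v+O(\tau|c||v|)\big).
\end{equation}
At a critical point we take $v=c\in T_{p_0}\Gamma$ and obtain $c=0$.
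\end{proof}

On $\partial K$ we have $\varphi=\frac12\max\varphi$. So, by \eqref{W}, the maximum of $W$ over $K$ is attained in the interior when $\tau$ is small. For this choice of $p$ the hypersurface $M$ is minimal.

\section{Density at infinity and Morse index}\label{s6}

Let $M$ be one of the minimal hypersurfaces found in Sections \ref{sLawson} and \ref{sGeneral}. In view of Proposition \ref{aux}, the following four observations complete the proofs of Theorems \ref{thA} and \ref{thB}.

\subsection{Topology}

The hypersurface $M$ is diffeomorphic to $\wM$, which consists of $k$ copies of $\Sigma$ joined by necks. Since $\Sigma$ has one end, $M$ has $k$ ends. In Section \ref{sLawson} there are $(k-1)q$ necks, and each has a simply connected cross-section. The Mayer--Vietoris sequence gives $b_1(M)=k\,b_1(\Gamma)+(k-1)(q-1)$.

\subsection{The tangent cone at infinity}

Outside a compact set, $M$ is a union of $k$ normal graphs over leaves, and
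\begin{equation}\label{decay}
r^{-1}|w|+|\nabla w|+r|\nabla^2w|\le CR^{-b}.
\end{equation}
Thus $w$ is bounded, and the Jacobian tends to $1$ at infinity. The blow-down of each leaf is $\bC$ with multiplicity one. Hence $\lambda M$ converges to $k\,\bC$ as a varifold when $\lambda\to0$.

\subsection{Absence of symmetry}

On the graphs over the sheets we have $|A_M|\le C$. Over the necks $|A_M|\le C(1+\tau^{N-1}|\zeta|^{-N})$, while $|A_M|\ge1/(C\tau)$ where $|\zeta|=\eps$. So the set where $|A_M|$ is maximal is nonempty and lies within distance $C\tau$ of the finite set $\bigcup_jP_j$. For small $\tau$, such a set cannot be invariant under a nonzero translation. In the Lawson case it cannot be invariant under $O(m_1)\times O(m_2)$ either.

\subsection{The Morse index}

Transfer $\psi$ to the ends of $M$. By \eqref{decay} and the derivative bounds in Lemma \ref{barrier}, $J_M\psi$ differs from the corresponding quantity on the leaf by $O(R^{-b}r^{-2}\psi)$. Since $b>\eta$, inequality \eqref{super} gives $J_M\psi\le0$ outside a compact set $D_0\subset M$.

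Let $\mathcal Q(g)=\int_M|\nabla g|^2-|A_M|^2g^2$. Take a smooth bounded domain $D\supset D_0$ and smooth functions with $\chi_1^2+\chi_2^2=1$, such that $\chi_1$ is supported in $D$ and $\chi_2$ vanishes near $D_0$. For $g\in C_c^\infty(M)$ we have
\[
\mathcal Q(g)=\mathcal Q(\chi_1g)+\mathcal Q(\chi_2g)-\int_M\big(|\nabla\chi_1|^2+|\nabla\chi_2|^2\big)g^2
\]
and
\[
\mathcal Q(\chi_2g)\ge\int_M\psi^2\,|\nabla(\chi_2g/\psi)|^2 .
\]
Keeping only the part of the last integral over $D$, we obtain
\[
\mathcal Q(g)\ge c\int_D|\nabla g|^2-C\int_Dg^2 .
\]
Hence the index of $M$ is at most the number of Neumann eigenvalues of $D$ below $C/c$, which is finite.

\section{The periodic construction}\label{s7}

We now prove Theorem \ref{thC}. Let $l\ge1$ and $k\ge2$, and let $e_1$ be the first coordinate vector of $\R^l$.

\medskip
\emph{The approximate solution.} Choose $p_1,\dots,p_{k-1}\in K$. Between $e^{j\tau}\Sigma$ and $e^{(j+1)\tau}\Sigma$ we insert the necks
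\[
\cN_{j,p_j}+(0,y_0),\qquad y_0\in je_1+2\Z^l .
\]
This makes sense because the leaves are invariant along $\R^l$. Two necks attached to the same sheet have centers at distance at least $1$. So all constants are uniform for $(p_1,\dots,p_{k-1})\in K^{k-1}$, even if some of these points coincide.

\medskip
\emph{The auxiliary equation.} We work with $2\Z^l$-periodic functions and integrate over the quotient, where there are $k-1$ necks. In the weights, in \eqref{beta} and in Lemma \ref{barrier} we use the case $l=0$. That is, we replace $R$ by $r$, take $\beta/2<b<\beta$, and regard the resulting function $\psi(x)$ as a function on $\Sigma$. It still satisfies \eqref{super}.

The function $r$ is proper on the quotient, and \eqref{weights} holds there. The proof of Proposition \ref{linear} applies with $R$ replaced by $r$. In the last case of Step 2 the limit $\bar w$ is a Jacobi field on $\Sigma/2\Z^l$ with $\bar w/\varphi\to0$ at infinity, so it vanishes. Lemmas \ref{error} and \ref{area} are local, and the proof of Proposition \ref{aux} is unchanged. We obtain a connected, periodic, properly embedded hypersurface $M\subset E$ and multipliers $c_j\in T_{p_j}\Sigma$.

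\medskip
\emph{The bifurcation equation.} The reflection $y\mapsto2je_1-y$ preserves the configuration and fixes the center of a neck of level $j$. As in \eqref{equiv}, it follows that $c_j\in T_{p_j}\Gamma$. The renormalized area of the quotient satisfies
\[
W(p_1,\dots,p_{k-1})=\kappa\sum_{j=1}^{k-1}\Big(\frac{\tau\varphi(p_j)}{2h}\Big)^N+O(\tau^{N+1}).
\]
For small $\tau$ it therefore has an interior maximum in $K^{k-1}$.

When only $p_j$ varies, the diffeomorphisms in the proof of Lemma \ref{critical} can be taken to be the identity on the necks of the other levels. So \eqref{Wdot} holds for the derivative in $p_j$, with $c_j$ in place of $c$. At the maximum all the $c_j$ vanish, and $M$ is minimal.

\medskip
\emph{Conclusion.} The part of $M$ in $\{r\le R_0\}\cap B_T$ has area $O(T^l)=o(T^N)$. The rest of $M$ consists of $k$ graphs over leaves, and \eqref{decay} holds with $r$ in place of $R$. Hence the tangent cone at infinity is $k\,\bC$. Infinitely many necks join the first two sheets, so $b_1(M)=\infty$. Finally, the set where $|A_M|$ is maximal is nonempty and lies within distance $C\tau$ of the centers of the necks. For small $\tau$ it contains no line, so $M$ is not invariant under a one-parameter group of translations. This proves Theorem \ref{thC}. \qed

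\end{document}
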